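# Smooth and fractal Anosov attractors in an autonomous time-delay system

Claude

*Autonomous unpublished manuscript*

We study the two-delay oscillator of Arzhanukhina and Kuznetsov, in which the phases of successive pulses approximately obey the Fibonacci map. Their computations showed two negative Lyapunov exponents exchanging order, and they left the effect on the attractor open. We describe this effect analytically for long delays and weak coupling. The attractor is uniformly hyperbolic, and its geometry is controlled by an explicit multiplier σ of the pulse timing. Let γ be the golden mean. For |σ|<1/γ the attractor is a continuously differentiable three-dimensional manifold. For |σ|>1/γ, in a specified range of the coupling, it is everywhere fractal. Its box dimension then tends to the Kaplan–Yorke value 4+ln|σ|/ln γ, which can be any number between 3 and 4.

## *1. Introduction*

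Uniformly hyperbolic attractors give chaos that survives changes of parameters. Many physical systems have been designed to possess them [1], but proofs for concrete equations are scarce. One is Wilczak's computer-assisted proof for a system of ordinary differential equations [2]. For pulse generators with delays, hyperbolicity has been tested numerically by Kuptsov and Kuznetsov [3]. Rigorous work on chaos in delay equations includes transverse homoclinic orbits for specially built feedback [4] and for the Mackey–Glass equation [5]. Such orbits give chaotic invariant sets, but do not describe an attractor.

Arzhanukhina and Kuznetsov [6] proposed an autonomous modification of the delayed logistic equation. For two suitably chosen delays they conjectured a hyperbolic attractor whose cross-section is a torus with Fibonacci dynamics. They also observed a crossover of two negative Lyapunov exponents and suggested that it separates attractors of different nature.

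A model for such a change is known. Kaplan, Mallet-Paret and Yorke [7] showed that an attracting graph over a toral automorphism is either smooth or nowhere differentiable when the normal contraction is weak, and computed its dimension. Nonlinear skew products are treated in [8,9]. These theorems do not apply to the delay equation. It is infinite-dimensional, its phases and timing affect each other, and one must also decide which alternative occurs.

Here we prove the Anosov conjecture of [6] in an asymptotic regime, locate the crossover, and show that it is a transition from a manifold to a fractal. Pulse asymptotics and reduction to finite-dimensional maps have been used for other delay equations with a large parameter [10,11]. The smoothness criterion is that of normal hyperbolicity [12], the covering argument follows [13], and the use of a Weierstrass series follows [7].

## *2. Basic equations*

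With $z=x+iy$, the model of [6] is

$$\dot z=i\omega_0z+\tfrac12\mu\,(1-|z(t-\tau_1)|^2)z+\varepsilon z(t-\tau_1)z(t-\tau_2).$$

Measure time in units of $2/\mu$. Put $\tau=\mu\tau_1/2$, $\omega=2\omega_0/\mu$ and $\lambda=1+i\omega$, and keep the names $\tau_2,\varepsilon$ for the rescaled values. Then

$$\dot z=(\lambda-|z(t-\tau)|^2)\,z+\varepsilon z(t-\tau)z(t-\tau_2). \tag{1}$$

For $\varepsilon=0$ there is a solution emerging from zero,

$$q(s)=e^{\lambda s-M(s-\tau)},\qquad p=|q|,\qquad M(s)=\int_{-\infty}^sp^2. \tag{2}$$

Indeed, (2) is a contraction for $e^{-s}p(s)\in[0,1]$ on $s\le0$, and the solution continues by steps. This is the standard pulse. Define

$$u_*=\tfrac12\ln2\tau,\quad B=\frac{\sqrt{\pi/8}}{\tau},\quad R=e^{-M(4\tau)},\quad \varepsilon_0=\frac{e^\tau R}{B},\quad \kappa=\frac{\varepsilon_0}{\varepsilon},$$

$$T_0=\tau_2-\tau-u_*,\qquad c=2\tau-\tau_2+\ln\frac1\varepsilon+\frac12\ln\frac{16\tau^3}{\pi}. \tag{3}$$

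These definitions give $e^{-T_0-c}=\varepsilon Be^{-\tau}$. Lemma 1 will show that $\ln\varepsilon_0\sim-\frac12e^{2\tau}$.

Consider first the mechanism. Let pulse $n$ have phase $\varphi_n$ and follow pulse $n-1$ after a time $T_0+v_n$. When the damping produced by pulse $n$ switches off, the feedback samples pulse $n-1$ near its top and seeds the next pulse. The seed interferes with a remnant of pulse $n$, of relative size $\kappa$. With $\Pi(v)=\exp(\lambda v-e^{2v}/2)$, we shall obtain, as $\tau\to\infty$,

$$v_{n+1}=c-\ln|\Xi_n|,\qquad \varphi_{n+1}=\varphi_n+\arg\Xi_n+\omega(T_0+v_{n+1}),\qquad \Xi_n=\kappa+e^{i\varphi_{n-1}}\Pi(v_n).$$

At $\kappa=0$ the timing obeys $v\mapsto c-v+e^{2v}/2$. This map has the fixed point $v_*=\frac12\ln(1+\sigma)$, with multiplier $\sigma\in(-1,1)$, when $c$ equals

$$c(\sigma)=\ln(1+\sigma)-\tfrac12(1+\sigma).$$

At that fixed point the phases follow the Fibonacci map, with matrix $F=\begin{pmatrix}0&1\\1&1\end{pmatrix}$ and eigenvalues $\gamma=(1+\sqrt5)/2$ and $-1/\gamma$. For $\kappa>0$ the timing depends on the phases, and this can destroy smoothness.

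**Theorem.** *There is an absolute constant $K$ with the following property. Fix $\omega\in\mathbb R$, $\delta>0$ and $\sigma\in(-1,1)$ with $|\sigma|\ne1/\gamma$. There is $\delta_0>0$ such that, whenever*

$$\tau>1/\delta_0,\qquad |c-c(\sigma)|<\delta_0,\qquad \varepsilon_0/\delta_0<\varepsilon<e^{-K\tau}, \tag{4}$$

*equation (1) has a compact invariant set $\mathcal A\subset C([-\tau_2,0],\mathbb C)$ that attracts a neighbourhood and satisfies the following.*

*(i) $\mathcal A$ is uniformly hyperbolic. It is the suspension of a return map topologically conjugate to $F$ on $\mathbb T^2$. Its Lyapunov exponents per pulse are within $\delta$ of $\ln\gamma$, $0$, $-\ln\gamma$ and, if $\sigma\neq0$, $\ln|\sigma|$. All others are below $-1/\delta$.*

*(ii) If $|\sigma|<1/\gamma$, then $\mathcal A$ is a $C^1$ submanifold of dimension three.*

*(iii) If $|\sigma|>1/\gamma$, the upper box dimension of $\mathcal A$ is at most $D(\sigma)+\delta$, where*

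$$D(\sigma)=4+\frac{\ln|\sigma|}{\ln\gamma}.$$

*If also $\varepsilon<\varepsilon_0^{2/3}$, every nonempty relatively open subset of $\mathcal A$ has lower box dimension at least $D(\sigma)-\delta$.*

All the parameter sets are open, and they are nonempty for large $\tau$. The number $D(\sigma)$ is the Kaplan–Yorke dimension of the limiting spectrum in (i). If $\delta<D(\sigma)-3$, the lower bound shows that no open piece of $\mathcal A$ lies in a Lipschitz three-dimensional manifold.

## *3. Mapping for the phases and the timing*

### The sampling kernel

Put $f(x)=e^{\lambda x-M(x)}$, so that $q(\tau+x)=e^{\lambda\tau}f(x)$. Define

$$S(u)=M(4\tau)-M(\tau+u),\qquad k(u)=e^{\tau-M(u)-S(u)},$$

$$\Pi_\tau(v)=\frac1B\int_{-2\tau}^{3\tau}k(u)f(v+u-u_*)\,du. \tag{5}$$

**Lemma 1.** *As $\tau\to\infty$, we have $M(4\tau)\sim e^{2\tau}/2$, and $\Pi_\tau\to\Pi$ in $C^1$ on bounded intervals. For large $\tau$, $p(s)\le2Re^s$ for all $s\ge3\tau$.*

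*Proof.* By (2), $e^{2u}\exp(-e^{2u-2\tau})\le p(u)^2\le e^{2u}$. Hence $p^2\ge e^{2u}/3$ and $M\ge e^{2u}/6$ for $u\le\tau$, and $M=e^{2u}/2+O(e^{-\tau})$ for $u\le\tau/4$.

We have $M(4\tau)=e^{2\tau}\int_{-\infty}^{3\tau}e^{2u-2M(u)}du$. On $[\tau,3\tau]$ the integrand is at most $\exp(6\tau-e^{2\tau}/3)$. So $M(4\tau)-M(2\tau)\to0$, which gives the bound on $p$. Dominated convergence on $u\le\tau$ shows that the integral tends to $1/2$.

The same bounds show that $f$ and $f'=(\lambda-p^2)f$ are uniformly bounded on $(-\infty,4\tau]$ and converge locally uniformly to $\Pi$ and $\Pi'$. It remains to show that $k/B$ has mass tending to one and concentrates at $u_*$.

Put $u=u_*+\zeta/(2\tau)$ and $Y=\tau-M(u)$. For $u\le\tau/4$ we have $Y=\tau(1-e^{\zeta/\tau})+o(1)$, so $Y\to-\zeta$ for fixed $\zeta$. The lower bounds on $p$ and $M$ give $Y\le1-\zeta/3$ on $u_*\le u\le3\tau$. Therefore, by dominated convergence,

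$$S=\int_\zeta^{2\tau(3\tau-u_*)} e^{\zeta'/\tau+2Y}d\zeta'\to\tfrac12e^{-2\zeta},\qquad k=e^{Y-S}\to\exp(-\zeta-\tfrac12e^{-2\zeta}).$$

The last convergence holds in $L^1(d\zeta)$, as the following bounds show. Here $a$ and $C$ are positive absolute constants.

- For $\zeta\ge0$, $k\le e^{1-\zeta/3}$.
- For $-2\tau\le\zeta\le0$, we have $Y\ge|\zeta|/3-1$, and $Y$ decreases by at most $2$ on $[\zeta,\zeta+1]$. So $S\ge ae^{2Y}$ and $k\le Ce^{-Y}\le Ce^{1-|\zeta|/3}$.
- For $\zeta<-2\tau$, monotonicity of $S$ gives $k\le\exp(\tau-ae^\tau)$, on an interval of length $O(\tau^2)$.

The limit has integral $\sqrt{\pi/2}=2\tau B$, as required. ∎

### Coordinates on a cross-section

Put $b=5\tau$ and regard a state as a function $z$ on $J=[b-\tau_2,b]$, to be continued to $t\ge b$. Take the section $|z(0)|=p(0)$. On it define coordinates $X=(\varphi_0,\varphi_1,v,w)$ by

$$z(b)=e^{i\varphi_1+\lambda(b-T)},\qquad T=T_0+v,$$

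$$z(s)=e^{i\varphi_0}q(s)+\big(z(b)-e^{i\varphi_0}q(b)\big)\frac sb+w(s),\qquad w(0)=w(b)=0. \tag{6}$$

Thus $\varphi_0$ is the phase of the present pulse, while $\varphi_1$ and $T$ predict the phase and arrival time of the next one.

Let $m(s)=\varepsilon^{3/4}$ for $s\ge0$ and $m(s)=\varepsilon^{2/3}$ for $s<0$, and put $\|w\|=\sup|w|/m$. For a small $r>0$, let $\mathcal D_0$ be the open set $|v-v_*|<r$, $\|w\|<1$. Let $\mathcal D$ be the closed set where $|v-v_*|\le r$, $\|w\|\le1$, and $w$ is Lipschitz with $|w'|\le m$. We always choose $r$ first and then $\delta_0$.

Write $O^*(a)$ for a function of $X\in\mathcal D$ whose modulus **and Lipschitz constant in $X$** are at most $e^{C\tau}a$, where $C$ is absolute. For functions of time this is required uniformly at each fixed time. We use three rules.

1. The notation respects sums, products, and integration over intervals of length at most $e^{2\tau}$.
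2. The exponential of an $O^*(1)$ quantity with real part at most $C\tau$ is $O^*(1)$.
3. An $O^*(a)$ function with Lipschitz constant at most $e^{C\tau}a$ in time remains $O^*(a)$ after a time shift that is $O^*(1)$.

These rules are used a bounded number of times. We take $K$ large compared with the resulting $C$. By (3), (4) and Lemma 1,

$$K\tau\le T_0<\tau_2\le e^{2\tau},\qquad e^{-T_0}=O^*(\varepsilon),\qquad e^{T_0}=O^*(1/\varepsilon),\qquad R\le\varepsilon.$$

**Lemma 2.** *With $\Xi=\kappa+e^{i\varphi_0}\Pi_\tau(v)$, the return map $P$ to the next pulse has the form*

$$\begin{aligned}\varphi_0^+&=\varphi_1+O^*(\varepsilon),& v^+&=c-\ln|\Xi|+O^*(\varepsilon^{2/3}),\\ \varphi_1^+&=\varphi_1+\arg\Xi+\omega(T_0+v^+)+O^*(\varepsilon^{2/3}),& w^+&=O^*(\varepsilon^{1/12}).\end{aligned} \tag{7}$$

*Moreover, $P\mathcal D\subset\mathcal D$, $P\mathcal D_0\subset\mathcal D_0$ and $P^2\mathcal D_0\subset\mathcal D$.*

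*Proof.* By (6), $z(s)=e^{i\varphi_0}q(s)+O^*(m(s))$ on $J$. In particular $z=O^*(\varepsilon^{3/4})$ on $[3\tau,b]$, and $z=O^*(\varepsilon^{2/3})$ on $[b-\tau_2,b+\tau-\tau_2]$. For $b\le t\le T_0+6\tau$, the argument $t-\tau_2$ lies in $J$. We compare $z$ with the unforced solution $Q(t)=e^{i\varphi_1}q(t-T)$.

*Growth.* The ratio $Y=z/Q$ satisfies $Y(b)=e^{M(b-T-\tau)}=1+O^*(\varepsilon^2)$ and

$$\dot Y=(|Q(t-\tau)|^2-|z(t-\tau)|^2)\,Y+\varepsilon\,\frac{z(t-\tau)z(t-\tau_2)}{Q(t)}.$$

On $[b,b+\tau]$ the coefficient of $Y$ is $O^*(\varepsilon^{3/2})$ and the last term is $O^*(\varepsilon^{17/12})$. So $Y=1+O^*(\varepsilon)$ there. On $[b+\tau,T_0]$ the equation reads

$$\dot Y=|Q(t-\tau)|^2(1-|Y(t-\tau)|^2)\,Y+O^*(\varepsilon)\,Y(t-\tau),$$

and $\int^{T_0}|Q(t-\tau)|^2dt=O(e^{-2\tau})$. Its integral form is therefore a contraction with constant $1/2$ on $\sup|Y-1|\le1/2$. It gives $|Y-1|\le e^{C\tau}\varepsilon$. At this fixed point the integral operator depends on $X$ with Lipschitz constant $e^{C\tau}\varepsilon$, because $1-|Y|^2$ has that size. Hence $Y=1+O^*(\varepsilon)$ on $[b,T_0]$.

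*The pulse.* The difference $Z=z-Q$ satisfies

$$\dot Z=(\lambda-|z(t-\tau)|^2)Z+(|Q(t-\tau)|^2-|z(t-\tau)|^2)Q+\varepsilon z(t-\tau)z(t-\tau_2).$$

On each step of length $\tau$ this is a linear equation. Its propagator is $O^*(1)$ by rule 2, since the delayed term only damps. Six steps from $T_0$, together with the growth estimate, give

$$Z,\ \dot Z=O^*(\varepsilon)\quad\text{on }[b,T_0+6\tau]. \tag{8}$$

By rule 3, $y(s)=e^{-i\varphi_1}z(T+s)$ equals $q(s)+O^*(\varepsilon)$ for $-\tau\le s\le b+1$.

*The seed.* The propagator of $\dot y=(\lambda-|y(s-\tau)|^2)y$ from $s\in[0,b]$ to $b$ is $(1+O^*(\varepsilon))\,q(b)/q(s)$, and $|q(b)/q(s)|\le e^b$. Also $q(b)=Re^{\lambda b}$, and by rule 3,

$$z(T+s-\tau_2)=e^{i\varphi_0}q(s-\tau-u_*+v)+O^*(\varepsilon^{2/3}).$$

Variation of constants now gives

$$y(b)=Re^{\lambda b}+\varepsilon e^{i\varphi_0}\int_0^b\frac{q(b)}{q(s)}\,q(s-\tau)\,q(s-\tau-u_*+v)\,ds+O^*(\varepsilon^{5/3}).$$

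For $s=2\tau+u$ the integrand is exactly $e^{\lambda b-\tau}k(u)f(v+u-u_*)$. Thus

$$y(b)=e^{\lambda b-T_0-c}\big(\Xi+O^*(\varepsilon^{2/3})\big). \tag{9}$$

*The return.* Since $p'\ge1/4$ on $[-1,1]$, (8) shows that $|y(d)|=p(0)$ has a unique root $d$ there. The crossing is transverse and $d=O^*(\varepsilon)$. The new state is $e^{i\varphi_1}y(d+s)$, which gives the formula for $\varphi_0^+$.

For $|s-b|\le1$, Lemma 1 gives $y(s),y(s-\tau)=O^*(\varepsilon)$. Hence $\dot y-\lambda y=O^*(\varepsilon^2)$ there, and $y(b+d)=y(b)+O^*(\varepsilon^2)$. As $|\Xi|$ is bounded below, (6) and (9) give the formulas for $v^+$ and $\varphi_1^+$.

Next, (6) gives $w^+(s)=Z(T+d+s)+O^*(\varepsilon)$. The argument of $Z$ always exceeds $3\tau$, and it exceeds $b$ when $s\ge0$. On $[3\tau,b]$ we have $Z=O^*(\varepsilon^{3/4})$, with the corresponding Lipschitz bound in time. So $w^+$ is $O^*(\varepsilon)$ for $s\ge0$ and $O^*(\varepsilon^{3/4})$ for $s<0$, and its time derivative obeys the same size bounds. Dividing by $m$ completes (7).

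Finally, Lemma 1 gives $|v^+-v_*|\le(|\sigma|+O(r))r+o(1)<r$ as $\delta_0\to0$. Hence $P\mathcal D\subset\mathcal D$. The size bounds above do not need the bound on $w'$, except for the derivative of the part copied from $[3\tau,b]$. Thus $P\mathcal D_0\subset\mathcal D_0$. One return produces the required derivative bound on $s\ge0$, and a second produces it everywhere. ∎

## *4. Attractor associated with the Fibonacci map*

From now on, constants $C$ depend only on $\omega$ and $\sigma$. The number $\eta>0$ can be made arbitrarily small by decreasing $r$ and then $\delta_0$. We lift the phases $\varphi=(\varphi_0,\varphi_1)$ to $\mathbb R^2$.

By Lemmas 1 and 2, $P$ differs from the affine map

$$\varphi^+=F\varphi+\big(0,\ \omega(1+\sigma)(v-v_*)\big)+\text{const},\qquad v^+-v_*=\sigma(v-v_*),\qquad w^+=0$$

by a periodic term that is small together with its Lipschitz constant. Neither $\sigma$ nor $1$ is an eigenvalue of $F$. So a substitution $\varphi\mapsto\varphi+\ell(v-v_*)+\text{const}$, with $\ell\in\mathbb R^2$, removes the extra terms in the phase equation.

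Use components $u,s$ along the unit eigenvectors $e_u,e_s$ of $F$, followed by $v-v_*$ and $w$, with the maximum norm. Then on $\mathcal D$

$$P=L+E,\qquad L=\operatorname{diag}(\gamma,-1/\gamma,\sigma,0),\qquad \sup|E|,\ \operatorname{Lip}E\le\eta. \tag{10}$$

Call the components $(u,s)$ *slow* if $|\sigma|<1/\gamma$, and the components $(u,s,v)$ slow if $|\sigma|>1/\gamma$. The others are *fast*.

**Lemma 3.** *Let $\xi_n$ be the difference of two lifted orbits in $\mathcal D$.*

*(a) If $\xi_n$ is bounded for $n\ge0$, then for these $n$ we have $|\xi_n^u|<|\xi_n|$ unless $\xi_n=0$, and $|\xi_{n+1}|\le(\max(|\sigma|,1/\gamma)+\eta)|\xi_n|$.*

*(b) If both orbits are defined for all $n\in\mathbb Z$, the norm of $\xi_n$ is attained on a slow component, and*

$$(1/\gamma-\eta)|\xi_n|\le|\xi_{n+1}|\le(\gamma+\eta)|\xi_n|. \tag{11}$$

*Proof.* If $|\xi_n^u|=|\xi_n|>0$, then by (10) this equality persists and the norm grows by a factor at least $\gamma-\eta$ at each step. This proves (a).

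The operator $L$ multiplies each slow component by a factor of modulus at least $1/\gamma$, and each fast one by a strictly smaller factor. So the property that the norm is attained on a slow component passes from $n$ to $n+1$. If it failed at some time, it would fail at all earlier times. The fast part would then grow exponentially as $n\to-\infty$, whereas $v$ and $w$ are bounded on $\mathcal D$. Now (11) follows from (10). ∎

**The conjugacy.** We seek $h(\psi)=(\psi,0,0)+\chi(\psi)$ in $\mathcal D$, with $\chi$ continuous and periodic, such that $P\circ h=h\circ F$. This equation is equivalent to

$$\chi^u=\gamma^{-1}(\chi^u\circ F-E^u\circ h),\qquad \chi^j=(L\chi+E\circ h)^j\circ F^{-1}\quad(j=s,v,w).$$

The right side preserves the constraints on $v$ and $w$, because $P\mathcal D\subset\mathcal D$. It is a contraction in the uniform norm. So $h$ exists and $|\chi|\le C\eta$.

If $h(\psi)=h(\psi')$ on the lift, (11) shows that the two full orbits coincide. Then $F^n(\psi-\psi')$ is bounded on $\mathbb Z$, so $\psi=\psi'$. Thus $\Lambda=h(\mathbb T^2)$ is a topological torus, and $P|_\Lambda$ is bi-Lipschitz and conjugate to $F$.

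For any forward orbit $X_n$ in $\mathcal D$, take $\psi^s=X_0^s$ and $\psi^u=\lim\gamma^{-n}X_n^u$. Then $|X_n-h(F^n\psi)|\le C$ for $n\ge0$. By Lemma 3(a), $\Lambda$ attracts $\mathcal D$, and hence $\mathcal D_0$, uniformly and exponentially.

**Hyperbolicity.** A solution segment of (1) is $C^1$ jointly in the initial state and the elapsed time, once that time exceeds $\tau_2$ [14]. Two returns take longer than $\tau_2$, so $P^2$ is $C^1$ on $\mathcal D_0$. Points of $\Lambda$ satisfy the constraints defining $\mathcal D$ with a margin. We may therefore differentiate (10), iterated twice, in Lipschitz directions. These directions are dense, so

$$\|DP^2-L^2\|\le C\eta\quad\text{on }\Lambda.$$

We use the roughness of exponential dichotomies [15, §7.6] in the following form. Suppose a continuous linear cocycle over a homeomorphism of a compact space is uniformly close to a constant operator. Then each fixed circle $|\zeta|=\rho$ missing the spectrum gives a continuous invariant splitting close to the spectral one, with growth rates above and below $\rho$.

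The unit circle gives uniform hyperbolicity. Circles near the moduli of the eigenvalues of $L^2$, and a small circle around zero, give the Lyapunov exponents in (i). The flow direction adds the exponent zero.

**The suspension.** Let $\mathcal A$ consist of all segments of the solutions through $\Lambda$. These solutions meet $\mathcal D_0$ once per pulse. Indeed, $|z|$ passes the level $p(0)$ once on the rising front, and the falling front is excluded because $|z(-1)|<1/2$ on $\mathcal D_0$. Since $P|_\Lambda$ is a homeomorphism, $\mathcal A$ is its suspension. By transversality, solutions starting near $\mathcal A$ reach $\mathcal D_0$, so $\mathcal A$ attracts a neighbourhood. This proves (i).

The map sending $(X,t)$ to the solution segment after elapsed time $t>\tau_2$ is $C^1$. So is the map sending a segment near $\mathcal A$ to the point and time of a specified crossing of $\mathcal D_0$ more than $\tau_2$ later. Their composition has the form $(X,t)\mapsto(P^jX,t_j(X)-t)$, which is bi-Lipschitz on $\Lambda\times\mathbb R$.

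Hence $\mathcal A$ is locally bi-Lipschitz equivalent to the product of $\Lambda$ and an interval. It is a $C^1$ submanifold if $\Lambda$ is one. It remains to prove (ii) and (iii) for $\Lambda$, with all dimensions lowered by one.

## *5. Smooth and fractal tori*

### Strong contraction of the timing

Let $|\sigma|<1/\gamma$. By Lemma 3(b), $\Lambda$ is a Lipschitz graph over its projection to the phase torus. This projection is onto, since its composition with $h$ is homotopic to the identity.

Fix $\rho\in(|\sigma|,1/\gamma-\eta)$. The corresponding splitting consists of a continuous plane field $G$, close to the phase plane, and a complement $G'$ on which $\|DP^{2N}\|\le C\rho^{2N}$.

Let $\xi_0$ be the difference of two points of $\Lambda$ tending to $X$, and let $\xi_{-2N}$ be the difference of their preimages under $P^{2N}$. For fixed $N$,

$$\xi_0=DP^{2N}(P^{-2N}X)\,\xi_{-2N}+o(|\xi_0|),\qquad |\xi_{-2N}|\le(1/\gamma-\eta)^{-2N}|\xi_0|.$$

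So the $G'(X)$ component of $\xi_0/|\xi_0|$ has upper limit at most $C\big(\rho/(1/\gamma-\eta)\big)^{2N}$. Since $N$ is arbitrary, it tends to zero. The graph is therefore differentiable, with continuous tangent field $G$. This proves (ii).

### Weak contraction: the upper bound

Let $|\sigma|>1/\gamma$ and fix a large integer $N$. For small $\eta$, $\operatorname{Lip}(P^N-L^N)\le\gamma^{-N}$. Take a subset of $\Lambda$ of small diameter $a$. Its image under $P^N$ has diameters at most

$$2\gamma^Na,\qquad 2\gamma^{-N}a,\qquad 2|\sigma|^Na,\qquad \gamma^{-N}a$$

in the four components. It can be cut into at most $18(\gamma^3|\sigma|)^N$ sets of diameter $\gamma^{-N}a$. Iterating and using $P\Lambda=\Lambda$, we get

$$\overline{\dim}_B\Lambda\le3+\frac{\ln|\sigma|}{\ln\gamma}+\frac{\ln18}{N\ln\gamma}.$$

This is the upper bound in (iii).

### Weak contraction: the lower bound

Assume also $\varepsilon<\varepsilon_0^{2/3}$, that is, $\kappa>\varepsilon^{1/2}$. For large $K$, the error $O^*(\varepsilon^{2/3})$ and its Lipschitz constant are at most $\varepsilon^{3/5}\le\kappa\varepsilon^{1/10}$. In the original phase variables, (7) reads

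$$v^+=g(v)-\operatorname{Re}\ln\Big(1+\frac{\kappa e^{-i\varphi_0}}{\Pi_\tau(v)}\Big)+O^*(\varepsilon^{2/3}),\qquad g=c-\ln|\Pi_\tau|, \tag{12}$$

where $|g'-\sigma|\le\eta$. Thus $v^+-g(v)$ and its Lipschitz constant are at most $C_1\kappa$, with $C_1$ depending only on $\omega$ and $\sigma$.

*Step 1: an invariant cone.* Fix $\rho\in(1/\gamma,|\sigma|)$, and then $H$ with $C_1/H<(|\sigma|-\rho)/2$. Consider

$$\xi_n=h(F^n(\psi+te_s))-h(F^n\psi).$$

This sequence is bounded for $n\ge0$, so Lemma 3 gives $|\xi_n|=\max(|\xi_n^s|,|\xi_n^v|)$. Suppose that

$$|\xi_n^v|>H\kappa|\xi_n|. \tag{13}$$

For small $\eta$, (12) and (10) give

$$|\xi_{n+1}^v|\ge(|\sigma|-\eta-C_1/H)|\xi_n^v|\ge\rho|\xi_n^v|,\qquad |\xi_{n+1}^s|\le\rho|\xi_n|.$$

Since $H\kappa<1$ for small $\delta_0$, (13) holds again at time $n+1$. Thus (13) at time zero implies $|\xi_N^v|\ge\rho^N|\xi_0^v|$ for every $N\ge0$.

*Step 2: the cone contains a pair of points of the attractor.* Let $v_\tau$ be the fixed point of $g$, and put $V=(v\circ h-v_\tau)/\kappa$. Invariance of $\Lambda$ and (12) give $|V|\le C$. On $\Lambda$, the original phase $\varphi_0$ equals $\psi_0+\text{const}+O(\eta)$. Dividing (12) by $\kappa$ therefore yields

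$$V(F\psi)=\sigma V(\psi)-A\cos(\psi_0+\beta)+O(\eta),\qquad A=1/|\Pi(v_*)|>0,$$

for some real $\beta$. Consequently $V=W+O(\eta)$ uniformly, where

$$W(\psi)=-A\sum_{j\ge1}\sigma^{j-1}\cos(n_j\cdot\psi+\beta),\qquad n_j=F^{-j}(1,0)^{\mathsf T}.$$

The numbers $|n_j\cdot e_s|$ are a fixed nonzero multiple of $\gamma^j$. In particular the integer vectors $\pm n_j$ are all distinct.

Put $t_j=\pi/|n_j\cdot e_s|$. The Fourier coefficient of $W(\psi+t_je_s)-W(\psi)$ at $n_j$ has modulus $A|\sigma|^{j-1}$, whatever $\beta$ is. Since $|\sigma|\gamma>1$, we can fix $j$ with $A|\sigma|^{j-1}>4Ht_j$. This choice depends only on $\omega,\sigma,\rho$.

For small $\eta$ there is then a point $\psi$ at which, with $t=t_j$,

$$|\xi_0^v|>3H\kappa t_j,\qquad |\xi_0|\le t_j+C\eta<2t_j.$$

By continuity these inequalities, and hence (13), hold on a nonempty open set $U\subset\mathbb T^2$.

*Step 3: oscillation at every place and scale.* Now fix the parameters. The positive constants $a_i$ below may depend on them but not on $N$.

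The direction $e_s$ has irrational slope. So every segment in this direction of some fixed length $a_1$ contains a point $\psi\in U$ together with $\psi+t_je_s$. Apply this to the preimage under $F^N$ of any such segment of length $a_1\gamma^{-N}$. By Step 1, the function $v\circ h$ varies on that short segment by at least $a_2\rho^N$.

*Step 4: counting.* Put $\nu=1/\gamma-\eta$. If $|\psi-\psi'|\ge\gamma^{-N}$ on the lift, then $|F^n(\psi-\psi')|\ge2$ for one of $n=\pm(N+2)$. The corresponding points of $\Lambda$ are at distance at least $1$ at that time. By (11), $|h(\psi)-h(\psi')|\ge\nu^{N+2}$.

For large $N$, any given nonempty open subset of $\mathbb T^2$ contains at least $a_3\gamma^{2N}$ segments as in Step 3, at mutual distances at least $\gamma^{-N}$. The image of each is connected and has $v$-range at least $a_2\rho^N$. It therefore contains at least $a_2(\rho/\nu)^N$ points at mutual distances at least $\nu^{N+2}$. Points from different segments are separated by the same amount.

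Hence every nonempty open subset of $\Lambda$ has lower box dimension at least

$$1+\frac{2\ln\gamma+\ln\rho}{\ln(1/\nu)}.$$

As $\rho\to|\sigma|$ and $\eta\to0$, this tends to $D(\sigma)-1$. The theorem is proved. ∎

## *Conclusion*

In the regime (4), with $\varepsilon<\varepsilon_0^{2/3}$, the exchange of Lyapunov exponents in the model of [6] is a loss of smoothness of the attractor. Asymptotically it occurs at two values of the combination $c$ defined in (3):

$$c_-=-2\ln\gamma-\frac1{2\gamma^2}\approx-1.153,\qquad c_+=\ln\gamma-\frac\gamma2\approx-0.328.$$

The attractor is a $C^1$ manifold for $c_-<c<c_+$. It is fractal for $c<c_-$ and for $c_+<c<\ln2-1$. Increasing the second delay therefore takes the system from a fractal attractor to a smooth one and back. The return map is conjugate to the same Fibonacci automorphism in all three ranges.

The result is asymptotic and does not cover the moderate parameter values simulated in [6]. For $\varepsilon\ge\varepsilon_0^{2/3}$ we have proved (i), (ii) and the upper dimension bound, but not the lower bound. We do not treat the Hausdorff dimension, the borderline $|\sigma|=1/\gamma$, or the case of equal delays.
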